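\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathrm H}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\sph}{\mathrm S}
\newcommand{\Ex}{\mathit{Ex}}
\newcommand{\id}{\mathrm{id}}
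\newcommand{\minus}{\smallsetminus}
\newcommand{\into}{\hookrightarrow}
\newcommand{\ph}{\mathord-}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{The equivariant motivic six operations via Lefschetz duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hoyois's theorem that equivariant motivic spectra for a tame group scheme admit the six operations. The main step is a Lefschetz duality theorem for the complement of a hyperplane in a projective bundle, which follows directly from gluing, homotopy invariance, and the invertibility of Thom spaces. Two applications of it, linked by the Segre embedding, give proper base change. The argument needs no purity theorem for smooth closed pairs, no Pontryagin--Thom collapse map, and no induction on the dimension of a projective space. We also shorten the proof of gluing, by working in a topology for which $G$-schemes are locally affine.
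\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short and complete proof of the main theorem of \cite{Hoyois}, which equips stable equivariant motivic homotopy theory with Grothendieck's six operations. For the trivial group, this formalism was announced by Voevodsky, constructed by Ayoub \cite{Ayoub}, and extended beyond quasi-projective morphisms by Cisinski and D\'eglise \cite{CD}. Hoyois treated actions of linearly reductive group schemes. His theorem has since been carried over to other classes of stacks by Khan and Ravi \cite{KR} and by Magen \cite{Magen6FF}.

These constructions rest on two geometric facts: the gluing theorem, and the good behavior of the pushforward along a projective bundle. We know of two earlier arguments for the second fact. The first is an induction on the dimension of $\bP^n$ \cite{Ayoub,AHI}. It requires a flag of subbundles, which an equivariant vector bundle need not have even locally. The second \cite[\S5.3]{Hoyois} constructs a Pontryagin--Thom collapse map and verifies the triangle identities of an adjunction, by a long computation with the purity isomorphisms of several smooth closed triples. As far as we know, all later treatments of the equivariant case go back to that computation. We give a third argument, in which one only has to see that certain maps are invertible.

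\subsection{The main theorem}\label{sub:statement}

Let $B$ be a qcqs scheme and $G$ a flat finitely presented group scheme over $B$. We make two assumptions throughout:
\begin{itemize}
\item $G$ is \emph{linearly reductive}: taking invariants is exact on quasi-coherent $G$-modules over $B$.
\item Either $G$ is finite, or $B$ has the \emph{$G$-resolution property}: each finitely generated quasi-coherent $G$-module on $B$ is a quotient of a finite locally free $G$-module.
\end{itemize}
Tame groups are linearly reductive by definition, so both assumptions hold in \cite[Theorem 1.1]{Hoyois}. That theorem has two cases, which we treat together by letting $\Sch$ denote either of the following categories.
\begin{itemize}
\item (Quasi-projective case) $\Sch$ consists of the finitely presented $G$-schemes over $B$ that, Nisnevich-locally on $B$, embed equivariantly in the projectivization of a $G$-vector bundle. A morphism $Y\to X$ is \emph{compactifiable} if it lifts to a $G$-immersion $Y\into P\times_BX$ for some $P\in\Sch$ proper over $B$. This includes all morphisms between finitely presented $G$-quasi-projective $B$-schemes.
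\item (Discrete case) $G$ is a finite constant group and $\Sch$ consists of all qcqs $G$-schemes over $B$. A morphism is \emph{compactifiable} if it is separated and of finite type. Linear reductivity means that $|G|$ is invertible on $B$, so we may and do take $B=\Spec\bZ[1/|G|]$.
\end{itemize}

Each $S\in\Sch$ has a closed symmetric monoidal stable $\infty$-category $\SH^G(S)$ of motivic $G$-spectra, whose definition is recalled in \S\ref{sub:topology} and \S\ref{sub:formal}. A morphism $f$ induces an adjunction $f^*\dashv f_*$, and also $f_\sharp\dashv f^*$ when it is smooth. In the latter case we write $\Sigma^{\Omega_f}$ for the tensor product with the Thom space of the relative tangent bundle.

\begin{theorem}[{Hoyois \cite[Theorems 1.1 and 6.18]{Hoyois}}]\label{thm:main}
To the compactifiable morphisms $f$ of $\Sch$ one can functorially attach adjunctions $f_!\dashv f^!$ on $\SH^G(\ph)$, with $j_!\simeq j_\sharp$ for open immersions $j$, such that the following statements hold. All morphisms in them belong to $\Sch$, and those that carry an exceptional functor are compactifiable.
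\begin{enumerate}
\item \textnormal{(Proper pushforward)} $f_!\simeq f_*$ for $f$ proper.
\item \textnormal{(Smooth pullback)} For $f$ smooth, $\Sigma^{\Omega_f}$ is invertible and $\Sigma^{-\Omega_f}f^!\simeq f^*$.
\item \textnormal{(Base change)} Let $f$ and $p$ have the same target, let $g$ be the pullback of $f$ along $p$, and let $q$ be the pullback of $p$ along $f$. Then $f^*p_!\simeq q_!g^*$ and $f^!p_*\simeq q_*g^!$.
\item \textnormal{(Gluing)} A closed immersion $i$ with open complement $j$ gives cofiber sequences
\[j_!j^!\to\id\to i_*i^*\qquad\text{and}\qquad i_!i^!\to\id\to j_*j^*.\]
\item \textnormal{(Immersive pushforward)} Both $i_*$ and $i_!$ are fully faithful for every immersion $i$.
\item \textnormal{(Monoidality)} Every $f^*$ is symmetric monoidal.
\item \textnormal{(Projection formulas)} Naturally in the objects involved,
\begin{gather*}
f_!(A\otimes f^*C)\simeq f_!A\otimes C,\qquad \Hom(f_!A,C)\simeq f_*\Hom(A,f^!C),\\
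f^!\Hom(C,C')\simeq\Hom(f^*C,f^!C').
\end{gather*}
\item \textnormal{(Homotopy invariance)} Both $f^*$ and $f^!$ are fully faithful for every $G$-affine bundle $f$.
\item \textnormal{(Constructible separation)} For every cover $\{f_k\}$ in the equivariant constructible topology, each of the families $\{f_k^*\}$ and $\{f_k^!\}$ is conservative.
\end{enumerate}
\end{theorem}

\subsection{Summary of the proof}

The first step is gluing, which we prove in the following form for the $\infty$-categories $\HH^G(\ph)$ of motivic $G$-spaces.

\begin{theorem}[Theorem~\ref{thm:gluing}]
For a closed immersion $i\colon Z\into S$, the functor $i_*$ identifies $\HH^G(Z)$ with the full subcategory of $\HH^G(S)$ of objects that are contractible away from $Z$.
\end{theorem}

The underlying idea is that of Morel and Voevodsky \cite[\S3.2]{MV}, also followed in \cite[\S4]{Hoyois} and \cite{MagenLoc}: a smooth scheme is linearized along a section and then contracted by scalars. We shorten the equivariant argument in three ways. First, we let the affine resolutions of \cite[Proposition 4.6]{Hoyois} generate a topology. Every $G$-scheme is then locally affine, and the exactness of $i_*$ becomes a cocontinuity statement, as in Khan's nonequivariant proof \cite{Khan}. Second, smooth schemes only have to be lifted from $Z$ to $S$ up to vector bundles. Classical normal bundle tricks in the manner of Elkik \cite{Elkik} achieve this in a few lines, and they replace the lifting theorems of \cite[\S\S2.5--2.6]{Hoyois}. Third, we study the \v Cech nerve of the unit map instead of its fibers, and we use only presheaves on smooth schemes.

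The second step is the following duality theorem. Here $\Sigma_p$ is the twist by the Thom space of the diagonal of $p$, which is equivalent to $\Sigma^{\Omega_p}$.

\begin{theorem}[Theorem~\ref{thm:duality}]\label{thm:introduality}
Let $p\colon P\to S$ be a projective bundle and $j\colon V\into P$ the complement of a hyperplane. Then the canonical map $p_\sharp j_\sharp\to p_*\Sigma_pj_\sharp$ is an equivalence.
\end{theorem}

This is much easier than duality for $P$ itself. The fundamental class of a projective bundle is hard to construct, but its fundamental class relative to a hyperplane is evident, because the quotient is a sphere. Theorem~\ref{thm:introduality} shows that $p_*$ satisfies base change and the projection formula on objects extended by zero from $V$. These are properties of $p_*$, and they satisfy a cancellation rule. For $f\colon\bP(E)\to S$, we apply this rule to the two factorizations
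\[
\bP(E)\times_S\bP(E^\vee)\into\bP(E\otimes E^\vee)\to S,\qquad
\bP(E)\times_S\bP(E^\vee)\to\bP(E)\xrightarrow{f}S
\]
of a single morphism, and we find that $f_*$ has the same properties on all objects. The normal bundle of the Segre embedding never appears. Ambidexterity for smooth proper morphisms, which is the main input in \cite{Hoyois}, comes out as a corollary.

The use of the Segre embedding and of Jouanolou's device \cite{Jouanolou} for motivic duality is due to Voevodsky \cite[\S2]{Voevodsky}, and the same configuration underlies the collapse map of \cite{Hoyois}. The proof of Theorem~\ref{thm:introduality} is modeled on the cap product in classical Lefschetz duality. It is also related to the criteria for Poincar\'e duality of Zavyalov \cite{Zavyalov} and Scholze \cite{Scholze}, although these assume that $f_!$ already exists. The cancellation rule and its combination with Chow's lemma go back to \cite[\S2.3]{CD}, and Weil restriction is used for discrete groups in \cite[Remark 6.21]{Hoyois}. What we believe to be new is the direct proof of Theorem~\ref{thm:introduality} and the deduction of proper base change from it.

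We take the definitions from \cite{Hoyois}, but none of its results. Apart from standard algebraic geometry and category theory, the results that we quote are stated where they are used. The unstable purity and unstable ambidexterity theorems of \cite{Hoyois} are not part of Theorem~\ref{thm:main}, and we do not reprove them.

\subsection{Notation and terminology}

From now on everything is equivariant unless we call it nonequivariant. Thus a scheme is a qcqs $G$-scheme over $B$, a module is a quasi-coherent $G$-module, and morphisms, sections, subschemes, open subsets, and bundles are all compatible with $G$. We drop $G$ from the notation. Open subsets need not be quasi-compact, but smooth and \'etale morphisms are finitely presented.

An \emph{affine bundle} is a torsor under a vector bundle. We write $\bP(E)$ for the scheme of lines in a vector bundle $E$. A \emph{hyperplane} is a subscheme $\bP(E')\subset\bP(E)$ with $E/E'$ a line bundle. Its complement is the affine bundle of splittings of $E\to E/E'$. A morphism is \emph{projective} if it is a closed immersion followed by a projective bundle. An \emph{\'etale neighborhood} of a closed subscheme $Z\subset X$ is an \'etale morphism $X'\to X$ that is an isomorphism over $Z$.

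Presheaves take values in $\infty$-groupoids. In a stable $\infty$-category, $[A,A']$ is the group of homotopy classes of maps.

\section{Geometric preliminaries}

\subsection{Resolutions}

The following facts are instances of flat descent, applied to the qcqs algebraic stack $[X/G]$. Direct images of modules and schematic images are equivariant, and so are smooth and \'etale loci. An open subset is a union of quasi-compact ones, and its complement underlies a closed subscheme.

We also use Rydh's theorem \cite{Rydh} that a quasi-coherent sheaf on a qcqs algebraic stack is the union of its finitely generated quasi-coherent subsheaves. It implies that a closed subscheme is a cofiltered intersection of finitely presented ones, and that a quasi-compact open subscheme has a finitely presented closed complement.

\begin{lemma}\label{lem:resolution}
Let $X$ be a scheme with an ample line bundle $\mathcal L$, for instance $\mathcal L=\cO$ with $X$ affine. Every finitely generated module $\mathcal M$ on $X$ is a quotient of $\mathcal F_X\otimes\mathcal L^{-n}$, for some $n$ and some finite locally free module $\mathcal F$ on $B$.
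\end{lemma}

\begin{proof}
After a twist, $\mathcal M$ is generated by finitely many nonequivariant sections. Let $b\colon X\to B$ be the structure map. If $G$ is finite, each of these sections lies in the image of a map from the group algebra $\cO_G^\vee$ to $b_*\mathcal M$, and we are done. Otherwise, choose a finitely generated $\mathcal N\subset b_*\mathcal M$ with $b^*\mathcal N\to\mathcal M$ surjective, and apply the resolution property to $\mathcal N$.
\end{proof}

Over such an $X$, an affine $X$-scheme of finite type is therefore closed in a vector bundle, and a projective bundle is closed in one pulled back from $B$. Using the Segre embedding, we see in the quasi-projective case that $\Sch$ has finite limits, and that it contains $Y$ whenever it contains $X$ and $Y\to X$ is a projective bundle, a finitely presented affine morphism, or a finitely presented immersion. In the discrete case this is obvious. The smooth schemes constructed below will thus stay within $\Sch$.

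\subsection{Linearizing and lifting}

\begin{definition}
A scheme $X$ is \emph{basic} if it is affine and $\mathcal M\mapsto\Gamma(X,\mathcal M)^G$ is exact.
\end{definition}

An affine open subscheme of $B$ is basic, since a surjection of modules on it is the restriction of a surjection on $B$. Finite sums of basic schemes are basic, and so is every affine scheme that maps to a basic one. On a basic scheme, finite locally free modules are projective. Hence exact sequences of vector bundles split, affine bundles have sections, and sections of vector bundles extend from closed subschemes.

\begin{lemma}\label{lem:shrink}
Let $X$ be basic and let $Z\subset X$ be a closed subscheme.
\begin{enumerate}
\item Every open neighborhood of $Z$ contains an affine one.
\item Let $e\colon X\to Y$ be finitely presented and \'etale along $Z$, with $e|_Z$ a closed immersion. Then every sufficiently small affine open neighborhood of $Z$ is an \'etale neighborhood of $e(Z)$.
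\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C$ be a closed complement of the neighborhood. Extend the function $(1,0)$ on $Z\sqcup C$ to an invariant function on $X$, and invert it.

(2) Within the \'etale locus of $e$, the subscheme $Z$ is open and closed in $e^{-1}(e(Z))$, since it is a section of a separated \'etale morphism. Remove the rest of $e^{-1}(e(Z))$ from that locus.
\end{proof}

\begin{proposition}\label{prop:smooth}
Let $S$ be basic and let $Z\subset S$ be a closed subscheme.
\begin{enumerate}
\item Let $X\to S$ be smooth and separated, with a section $s$ that lifts along a smooth morphism $q\colon X'\to X$ with $X'$ affine. Then some affine $S$-scheme is an \'etale neighborhood both of $s(S)$ in $X$ and of the zero section in $s^*T_{X/S}$.
\item If $X\to S$ is smooth and affine, every section of $X$ over $Z$ extends to an \'etale neighborhood of $Z$ in $S$.
\item If $X\to Z$ is smooth and affine, there is a smooth affine $S$-scheme $\hat X$ such that $\hat X_Z$ is $Z$-isomorphic to a vector bundle over $X$.
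\end{enumerate}
\end{proposition}

\begin{proof}
(1) Embed $X'$ in a vector bundle $V$ over $S$, and translate so that the lifted section is zero. Split $V=T\oplus T'\oplus N$, where $T\oplus T'$ is the tangent bundle of $X'$ along this section and $T'=\ker(dq)$. Then $X'\cap(T\oplus N)$ is smooth over $S$ along the section, with tangent bundle $T\simeq s^*T_{X/S}$. Its maps to $X$ and to $T$ are therefore \'etale along the section, and Lemma~\ref{lem:shrink} applies.

(2) Embed $X$ in a vector bundle $V$ over $S$ and split $V_X=T_{X/S}\oplus N$. The map $N\to V$, $(x,n)\mapsto x+n$, is \'etale along the zero section. Extend the given section $t\colon Z\to X\subset V$ to a section $S\to V$. The affine $S$-scheme $S\times_VN$ maps to $X$. Over $Z$ it has the section $(t,0)$, along which it is \'etale over $S$. Now apply Lemma~\ref{lem:shrink}.

(3) Embed $X$ in $V_Z$ for a vector bundle $V$ over $S$, and split $V_X=T_{X/Z}\oplus N$. The closed immersions
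\[N\subset X\times_ZV_Z\subset(V\times_SV)_Z\]
have as normal bundles the pullbacks of $T_{X/Z}$ and of $N$. The normal bundle of the composite is thus the pullback of $V$. Let $\mathcal I$ be its ideal, and let $\mathcal V$ be the module of linear forms on $V$, pulled back to $V\times_SV$. Since $\mathcal V$ is projective, the resulting surjection $\mathcal V\to\mathcal I/\mathcal I^2$ lifts to $\mathcal I$, and then to $\cO_{V\times_SV}$. This lift is an $S$-morphism $\phi\colon V\times_SV\to V$ that vanishes on $N$ and has surjective differential there. Hence $\phi^{-1}(0)$ is smooth over $S$ along $N$. By Nakayama's lemma, $N$ is open and closed in $\phi^{-1}(0)_Z$. A small affine open neighborhood of $N$ in $\phi^{-1}(0)$ is the desired $\hat X$.
\end{proof}

\subsection{Covers by basic schemes}

The next lemma and construction are two forms of Jouanolou's device.

\begin{lemma}\label{lem:jouanolou}
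If $X$ is quasi-affine and maps to a basic scheme, there is an affine bundle $\tilde X\to X$ with $\tilde X$ basic.
\end{lemma}

\begin{proof}
Let $f\colon X\to S$ have basic target, so that $X$ is open in the basic scheme $\bar X=\Spec f_*\cO_X$. By Lemma~\ref{lem:resolution}, its complement is the zero locus of a section $s$ of a vector bundle $E$ over $\bar X$. Let $\tilde X$ be the closed subscheme $\{\lambda\mid\lambda(s)=1\}$ of $E^\vee$.
\end{proof}

\begin{construction}\label{con:segre}
Let $E$ be a vector bundle over $S$, everywhere of rank $\geq1$. Let
\[\sigma\colon Y=\bP(E)\times_S\bP(E^\vee)\into P=\bP(E\otimes E^\vee)\]
be the Segre embedding. The kernel of the evaluation $E\otimes E^\vee\to\bA^1_S$ defines a hyperplane $H\subset P$. Put $V=P\minus H$ and $W=\sigma^{-1}(V)$. The first projection $g\colon Y\to\bP(E)$ is a projective bundle, and $\sigma^{-1}(H)$ is a hyperplane in it, given by the linear forms that vanish on the tautological line. So $W$ is both a closed subscheme of a hyperplane complement over $S$ and a hyperplane complement over $\bP(E)$. In particular, it is affine over $S$ and it is an affine bundle over $\bP(E)$.
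\end{construction}

\begin{definition}
A \emph{separated Nisnevich cover} is a separated \'etale morphism $X'\to X$ for which there are quasi-compact open subschemes $\emptyset=X_0\subset\dots\subset X_n=X$ and sections over finitely presented closed complements of $X_{k-1}$ in $X_k$, for $1\leq k\leq n$. A \emph{$\tau$-cover} is a finite composite of separated Nisnevich covers and affine bundles in $\Sch$.
\end{definition}

The $\tau$-covers are smooth, and they are stable under base change.

\begin{lemma}\label{lem:covers}
Let $X\in\Sch$.
\begin{enumerate}
\item In the discrete case, $X$ has a separated Nisnevich cover with quasi-affine source.
\item In both cases, $X$ has a $\tau$-cover with basic source.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a nonequivariant affine open cover $U_1,\dots,U_m$ of $X$. For a function $a\colon G\to\{1,\dots,m\}$, put $U_a=\bigcap_\gamma\gamma U_{a(\gamma)}$ and $|a|=\sum_\gamma a(\gamma)$. The group $G$ acts on the quasi-affine scheme $\coprod_aU_a$, compatibly with its \'etale map to $X$. Let $X_k=\bigcup_{|a|\leq k}U_a$. Since $U_a\cap U_{a'}\subset U_{\min(a,a')}$, the map $\coprod_{|a|=k}U_a\to X_k$ is an isomorphism over the complement of $X_{k-1}$.

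(2) By Lemma~\ref{lem:jouanolou}, it is enough to find a $\tau$-cover whose source is quasi-affine and maps to a basic scheme. In the discrete case this is (1). In the quasi-projective case, choose a separated Nisnevich cover $B'\to B$, with $B'$ basic, such that $X_{B'}$ is a subscheme of $\bP(E)$ for a vector bundle $E$ of rank $\geq 1$ over $B'$. Then take $X_{B'}\times_{\bP(E)}W$, with $W$ as in Construction~\ref{con:segre}.
\end{proof}

\section{Gluing for motivic spaces}

\subsection{Motivic spaces as sheaves}\label{sub:topology}

From here on all schemes lie in $\Sch$. Let $\Sm_S$ be the category of smooth $S$-schemes. By definition, a presheaf $F$ on $\Sm_S$ is a \emph{motivic space} if it inverts affine bundles and satisfies Nisnevich excision. The second condition says that $F(\emptyset)\simeq *$ and that
\[F(X)\simeq F(X\minus W)\times_{F(V\minus W)}F(V)\]
for every \'etale neighborhood $V\to X$ of a finitely presented closed subscheme $W$. The motivic spaces form an accessible localization $\HH(S)$ of the $\infty$-category of presheaves. For $f\colon T\to S$, the functor $f_*\colon\HH(T)\to\HH(S)$ is given by $f_*F(Y)=F(Y_T)$, and $f^*$ is its left adjoint. If $f$ is smooth, $f^*$ is restriction along $\Sm_T\to\Sm_S$; it then has a left adjoint $f_\sharp$ and commutes with pushforwards.

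We call the following sieves in $\Sm_S$ \emph{elementary}:
\begin{enumerate}
\item[(i)] the empty sieve on $\emptyset$;
\item[(ii)] the sieve generated by an affine bundle;
\item[(iii)] the sieve generated by $X\minus W$ and $V$, for $V\to X$ as above and separated.
\end{enumerate}
They are stable under pullback. Let $\tau$ be the topology that they generate.

We need two general facts about sheaves. If a topology is generated by a pullback-stable class of sieves, the sheaf condition can be tested on that class \cite[Corollary C.2]{GLV}. Moreover, by Voevodsky's theorem on cd-structures \cite[Theorem 3.2.5]{AHW}, Nisnevich excision is the sheaf condition for the Nisnevich topology, which is generated by (i) and by all families $\{X\minus W,V\}$.

\begin{proposition}\label{prop:topology}
Let $S\in\Sch$.
\begin{enumerate}
\item Every $\tau$-cover in $\Sm_S$ generates a $\tau$-covering sieve, and $\tau$ is finer than the Nisnevich topology.
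\item The motivic spaces over $S$ are exactly the $\bA^1$-invariant $\tau$-sheaves.
\item The basic schemes in $\Sm_S$ generate $\HH(S)$ under colimits.
\item Pullback along a $\tau$-cover $S'\to S$ is conservative on $\HH(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $X'\to X$ be a separated Nisnevich cover and let $W$ be the chosen complement of $X_{n-1}$. The section over $W$ is open and closed in $X'_W$. Removing the rest of $X'_W$ from $X'$ leaves a separated \'etale neighborhood of $W$. The first claim follows by induction on $n$. A nonseparated \'etale neighborhood $V\to X$ of some $W$ can only occur in the discrete case. If $V'\to V$ is then as in Lemma~\ref{lem:covers}(1), the map $(X\minus W)\sqcup V'\to X$ is a separated Nisnevich cover. Since a sum is covered by its summands, $\{X\minus W,V\}$ is $\tau$-covering.

(2) A motivic space is a Nisnevich sheaf, and it is constant on the augmented \v Cech nerve of an affine bundle. So it is a $\tau$-sheaf. Conversely, an $\bA^1$-invariant $\tau$-sheaf satisfies Nisnevich excision by (1), and it inverts vector bundles. By descent it inverts affine bundles, since these become vector bundles over each term of their own \v Cech nerve.

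(3) Each $X\in\Sm_S$ is the colimit in $\HH(S)$ of the \v Cech nerve of a $\tau$-cover with basic source. The terms of this nerve are quasi-affine, as $X$ is quasi-separated. By Lemma~\ref{lem:jouanolou} they are equivalent to basic schemes.

(4) Apply descent to the $\tau$-covers $Y_{S'}\to Y$, for $Y\in\Sm_S$.
\end{proof}

\subsection{The gluing theorem}

Fix a closed immersion $i\colon Z\into S$. Let $\HH_Z(S)\subset\HH(S)$ consist of those $F$ such that $F(Y)\simeq*$ whenever $Y_Z=\emptyset$. These are the $\bA^1$-invariant sheaves for the topology $\tau_Z$ generated by $\tau$ and by the empty sieves on all such $Y$. A \emph{$Z$-equivalence} is a map of presheaves on $\Sm_S$ that is inverted by the localization onto $\HH_Z(S)$. Examples are $\bA^1$-homotopy equivalences and maps that become invertible after $\tau_Z$-sheafification.

An \'etale neighborhood $Y'\to Y$ of an arbitrary closed subscheme $W$ is also one of a finitely presented $W'\supset W$, by passage to the limit \cite[8.10.5]{EGA4}. Hence $Y'$ and some quasi-compact open subscheme disjoint from $W$ together cover $Y$. In particular, every \'etale neighborhood of $Y_Z$ in $Y$ is $\tau_Z$-covering.

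For a presheaf $F$ on $\Sm_Z$, define a presheaf $\rho F$ on $\Sm_S$ by $\rho F(Y)=F(Y_Z)$. The functor $\rho$ preserves limits and colimits, and it restricts to $i_*\colon\HH(Z)\to\HH_Z(S)$.

\begin{lemma}\label{lem:exact}
The functor $\rho$ takes motivic equivalences to $Z$-equivalences.
\end{lemma}

\begin{proof}
As $\rho$ preserves colimits, Proposition~\ref{prop:topology}(2) reduces us to the projections $\bA^1\times X\to X$ and the elementary sieves $R\subset X$ in $\Sm_Z$. Scalar multiplication contracts $\rho(\bA^1)$, so that $\rho(\bA^1)\times\rho X\to\rho X$ is an $\bA^1$-homotopy equivalence.

It remains to see that the inclusion of presheaves of sets $\rho R\subset\rho X$ is $\tau_Z$-locally surjective. Consider $Y\in\Sm_S$ and a map $Y_Z\to X$. By Lemma~\ref{lem:covers}(2) we may assume that $Y$ is basic, and by pulling back $R$ we may assume that $X=Y_Z$. We must cover $Y$ by schemes whose restrictions to $Z$ belong to $R$. In case (i) the empty family works. In case (ii) the identity works, since an affine bundle over $X$ has a section.

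In case (iii), $V$ is quasi-affine by Zariski's main theorem. By Lemma~\ref{lem:jouanolou} and Proposition~\ref{prop:smooth}(3), there are a smooth affine $Y$-scheme $\hat V$ and an $X$-morphism $\hat V_Z\to V$ that is a composite of affine bundles. Since $W$ is basic, the section $W\to V$ lifts to $\hat V_Z$. By Proposition~\ref{prop:smooth}(2), this lift extends to a $Y$-morphism $Y'\to\hat V$ on an \'etale neighborhood $Y'$ of $W$ in $Y$. Then $Y'_Z\to X$ factors through $V$. So $Y'$ and a suitable open subscheme disjoint from $W$ form the required cover.
\end{proof}

\begin{lemma}\label{lem:unit}
If $S$ is basic and $X\in\Sm_S$ is affine, then $X\to\rho(X_Z)$ is a $Z$-equivalence.
\end{lemma}

\begin{proof}
This is a map of presheaves of sets. It is $\tau_Z$-locally surjective, by Proposition~\ref{prop:smooth}(2) applied to $X_Y\to Y$ for basic $Y$. So $\rho(X_Z)$ is $Z$-equivalent to the colimit of its \v Cech nerve $C_\bullet$. It suffices to show that each first projection $C_n\to X$ is a $Z$-equivalence, for then so is each degeneracy $X=C_0\to C_n$.

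For $Q\in\Sm_S$ and a closed subscheme $W\subset Q$, let $\Phi(Q,W)$ be the presheaf of maps $Y\to Q$ whose restriction to $Y_Z$ factors through $W$. An \'etale neighborhood $Q'\to Q$ of $W$ induces a map $\Phi(Q',W)\to\Phi(Q,W)$ that becomes invertible after $\tau_Z$-sheafification. Indeed, a section $Y\to Q$ of the target lifts on the \'etale neighborhood $Y\times_QQ'$ of $Y_Z$, and any two lifts on $Y$ agree on a quasi-compact open neighborhood of $Y_Z$.

Now $C_1=\Phi(X\times_SX,\Delta)$, and $C_n$ is the $n$-fold fiber power of $C_1$ over $X$. Apply Proposition~\ref{prop:smooth}(1) to the first projection $X\times_SX\to X$ and the diagonal section. We find that $C_1\to X$ has the same sheafification as $\Phi(T_{X/S},0)\to X$. Since sheafification is left exact, $C_n\to X$ has the same sheafification as $\Phi(T_{X/S}^{\oplus n},0)\to X$. Scalar multiplication shows that the latter map is an $\bA^1$-homotopy equivalence.
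\end{proof}

\begin{theorem}[Gluing]\label{thm:gluing}
The functor $i_*\colon\HH(Z)\to\HH_Z(S)$ is an equivalence.
\end{theorem}

\begin{proof}
We show that the unit $F\to i_*i^*F$ is invertible for $F\in\HH_Z(S)$ and that $i_*$ is conservative. By Lemma~\ref{lem:covers}(2) and Proposition~\ref{prop:topology}(4), we may assume that $S$ is basic.

Let $\lambda$ be the left adjoint of $\rho$. It sends $X$ to $X_Z$ and it preserves motivic equivalences. The presheaves $F$ for which $F\to\rho\lambda F$ is a $Z$-equivalence are closed under colimits, and under motivic equivalence by Lemma~\ref{lem:exact}. By Lemma~\ref{lem:unit} and Proposition~\ref{prop:topology}(3), all presheaves have this property. Since $i^*F$ is the motivic localization of $\lambda F$, Lemma~\ref{lem:exact} also shows that $\rho\lambda F\to i_*i^*F$ is a $Z$-equivalence. For $F\in\HH_Z(S)$, the unit is thus a $Z$-equivalence between objects of $\HH_Z(S)$, and so it is invertible.

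For $F\in\HH(Z)$ and $X\in\Sm_Z$ affine, Proposition~\ref{prop:smooth}(3) gives $F(X)\simeq F(\hat X_Z)=i_*F(\hat X)$, naturally in $F$. Hence $i_*$ is conservative, by Proposition~\ref{prop:topology}(3).
\end{proof}

\section{Motivic spectra}

\subsection{Formal properties}\label{sub:formal}

Let $\HH_\bullet(S)$ be the $\infty$-category of pointed motivic spaces, with the smash product. A vector bundle $E$ over $S$ has a sphere $\sph^E=E/(E\minus S)$, and $\sph^{E\oplus E'}\simeq\sph^E\otimes\sph^{E'}$. The presentably symmetric monoidal $\infty$-category $\SH(S)$ is obtained from $\HH_\bullet(S)$ by formally inverting the spheres of the bundles pulled back from $B$. It is stable, since $\sph^{\bA^1}$ is a suspension. Proposition~\ref{prop:thom} will show that inverting all spheres over $S$ gives the same result. The following properties are formal consequences of the construction.
\begin{enumerate}
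\item[(F1)] The functors $f^*$ are symmetric monoidal, and their right adjoints $f_*$ preserve colimits.
\item[(F2)] For $f$ smooth, $f^*$ has a left adjoint $f_\sharp$ that satisfies base change and the projection formula. By adjunction, $f^*$ then commutes with pushforwards and with $\Hom$.
\item[(F3)] For an affine bundle $f$, the counit $f_\sharp f^*\to\id$ is invertible.
\item[(F4)] Pullback along a $\tau$-cover is conservative and detects $\otimes$-invertible objects.
\end{enumerate}
We recall the reasons. For $\HH_\bullet$, one checks (F2) and (F3) on representable objects. For $f\colon T\to S$, the universal property gives $\SH(T)\simeq\HH_\bullet(T)\otimes_{\HH_\bullet(S)}\SH(S)$. Extension of scalars preserves linear adjunctions, so (F2) and (F3) pass to $\SH$. If $u_n$ are the structure maps of the \v Cech nerve of a $\tau$-cover, then $\one$ is the colimit of the $u_{n\sharp}\one$, and hence any $A$ is the colimit of the $u_{n\sharp}u_n^*A$. This gives (F4), since $A$ is invertible if and only if $A\otimes\Hom(A,\one)\to\one$ is an equivalence.

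For (F1), note that the cyclic permutation of $E^{\oplus3}$ is a product of elementary matrices, so it acts trivially on $(\sph^E)^{\otimes3}$ up to homotopy. Under this condition, the formal inversion of an object is the colimit of presentable $\infty$-categories along repeated multiplication by that object \cite[Corollary 2.22]{Robalo}. Inverting many objects is a filtered colimit of such inversions. Motivic spaces are closed under filtered colimits of presheaves, so the objects $X_+$ and $\sph^E\otimes X_+$ are compact in $\HH_\bullet(S)$. It follows that the objects $(\sph^E)^{-1}\otimes X_+$, with $E$ pulled back from $B$, are compact generators of $\SH(S)$. As $f^*$ preserves them, $f_*$ preserves colimits.

By (F1), the pushforward along a closed immersion $i$ has a right adjoint $i^!$. By (F2), $j_\sharp$ and $j_*$ are fully faithful for an open immersion $j\colon U\into S$. We say that the objects in the image of $j_\sharp$ are \emph{extended by zero from $U$}. They form a tensor ideal.

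\begin{proposition}\label{prop:gluing}
For a closed immersion $i\colon Z\into S$, the functor $i_*\colon\SH(Z)\to\SH(S)$ is fully faithful. Its image consists of the objects that vanish on every quasi-compact open subscheme disjoint from $Z$. If the complement $j\colon U\into S$ is quasi-compact, there are cofiber sequences
\[j_\sharp j^*\to\id\to i_*i^*\qquad\text{and}\qquad i_*i^!\to\id\to j_*j^*.\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:gluing}, $\HH_\bullet(Z)$ is the symmetric monoidal localization of $\HH_\bullet(S)$ that kills the objects $Y_+$ with $Y_Z=\emptyset$. Comparing universal properties, $\SH(Z)$ is the localization of $\SH(S)$ that kills the tensor ideal they generate. So $i_*$ is fully faithful, and its image consists of the $A$ with $\Hom(Y_+,A)=0$ for all such $Y$. This is the stated condition, because the image of $Y$ in $S$ is a quasi-compact open subscheme disjoint from $Z$. The cofiber of $j_\sharp j^*A\to A$ satisfies it, and $i^*j_\sharp=0$ by base change. This gives the first sequence, and the second is its right adjoint.
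\end{proof}

\subsection{Exchange transformations}

It is convenient to treat base change, compatibility with $(\ph)_\sharp$, and the projection formula as a single property.

\begin{definition}
An \emph{operation over $S$} is a functor $\Theta\colon\SH(T)\to\SH(T')$, for $S$-schemes $T$ and $T'$, given in one of the following forms:
\begin{enumerate}
\item[(a)] $t^*$, for an $S$-morphism $t\colon T'\to T$;
\item[(b)] $t_\sharp$, for a smooth $S$-morphism $t\colon T\to T'$;
\item[(c)] $C\otimes(\ph)$, for $C\in\SH(T)$ and $T'=T$.
\end{enumerate}
\end{definition}

For an $S$-scheme $X$, pulling back $t$ or $C$ gives an operation $\SH(X_T)\to\SH(X_{T'})$ over $X$, which we still call $\Theta$. Likewise, we do not distinguish in notation between a morphism and its base changes to $T$ and $T'$. By (F1) and (F2), there are equivalences $f^*\Theta\simeq\Theta f^*$ for all $S$-morphisms $f$, compatible with composition. For $f$ smooth, their mates $f_\sharp\Theta\to\Theta f_\sharp$ are invertible. Moreover, $\Theta$ commutes with tensoring by objects and maps pulled back from $X$. For an arbitrary $f$ we have the other mate
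\[\Ex_f\colon\Theta f_*\to f_*\Theta.\]

\begin{definition}
A morphism $f\colon X\to S$ is \emph{$\SH$-proper along} a quasi-compact open subscheme $V\subset X$ if, for every operation over $S$, the map $\Ex_f$ is invertible on the objects of $\SH(X_T)$ extended by zero from $V_T$. It is \emph{$\SH$-proper} if this holds for $V=X$.
\end{definition}

\begin{lemma}\label{lem:exchange}
Let $g\colon Y\to X$ and $f\colon X\to S$ be morphisms.
\begin{enumerate}
\item \textnormal{(Cancellation)} Suppose that $g$ is $\SH$-proper along $W$. Fix an operation over $S$, and let $A\in\SH(Y_T)$ be extended by zero from $W_T$. Then $\Ex_{fg}$ is invertible on $A$ if and only if $\Ex_f$ is invertible on $g_*A$.
\item The $\SH$-proper morphisms are stable under composition and base change. If the base change of $f$ along a $\tau$-cover is $\SH$-proper, so is $f$.
\item Closed immersions are $\SH$-proper.
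\end{enumerate}
\end{lemma}

\begin{proof}
(1) Mates are compatible with composition: $\Ex_{fg}=f_*(\Ex_g)\circ\Ex_f\,g_*$.

(2) The first claim follows from (1) and the definition. Pullback along a $\tau$-cover is conservative, and it commutes with $f^*$, $f_*$, and $\Theta$. So it takes $\Ex_f$ to an exchange transformation for the base change of $f$, which proves the second claim.

(3) Let $i\colon Z\into S$ be a closed immersion. Since $\Theta$ commutes with restriction to the quasi-compact open subschemes of $S$, the object $\Theta i_*A$ lies in the image of $i_*$, by Proposition~\ref{prop:gluing}. It is therefore enough that $i^*(\Ex_i)$ be invertible, and this holds because the counit $i^*i_*\to\id$ is.
\end{proof}

\subsection{Thom spaces}

\begin{proposition}\label{prop:thom}
Let $p\colon X\to S$ be smooth and separated, with a section $s$, and let $E=s^*T_{X/S}$.
\begin{enumerate}
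\item The functor $p_\sharp s_*$ is the tensor product with the object $X/(X\minus S)$, which is invertible in $\SH(S)$.
\item There is a canonical equivalence $X/(X\minus S)\simeq\sph^E$ in $\SH(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The projection formulas for $s_*$ and $p_\sharp$ give $p_\sharp s_*\simeq p_\sharp s_*\one\otimes(\ph)$, and gluing gives $p_\sharp s_*\one\simeq X/(X\minus S)$.

We claim that Proposition~\ref{prop:smooth}(1) applies after base change along a $\tau$-cover of $S$. First make $S$ basic. Then choose a $\tau$-cover $X'\to X$ with $X'$ basic, and pull back along the $\tau$-cover $S\times_XX'\to S$. Its source is closed in $X'$ and hence basic, the pullback of $X'$ is affine, and $s$ now lifts to it. This proves the claim.

(1) By (F4) we may make this base change. Then $X/(X\minus S)\simeq\sph^E$ by Nisnevich excision. Since $S$ is basic, Lemma~\ref{lem:resolution} shows that $E$ is a summand of a bundle pulled back from $B$. Thus $\sph^E$ is invertible.

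(2) Let $D\to\bA^1_S$ be the deformation of $s$ to its normal bundle. It is smooth and has a section, and its fibers over $1$ and $0$ are $X$ and $E$. Put $A=D/(D\minus\bA^1_S)\in\SH(\bA^1_S)$, and let $a\colon\bA^1_S\to S$ be the projection. It suffices to show that the unit $A\to a^*a_\sharp A$ is invertible, since this identifies both fibers of $A$ with $a_\sharp A$. By (F4) we may again make the base change above. The formation of $D$ preserves \'etale neighborhoods of the section, so excision reduces us to $X=E$. Then $D\simeq\bA^1\times E$ and $A\simeq a^*\sph^E$, and we conclude by (F3).
\end{proof}

Part (2) will only be used to give the twist in Theorem~\ref{thm:main}(2) its usual name.

\section{Duality for the complement of a hyperplane}

\subsection{The diagonal}

Let $p\colon P\to S$ be smooth and separated. Let $\pi_1,\pi_2\colon P\times_SP\to P$ be the projections, $\delta$ the diagonal, and $u\colon\one\to\delta_*\one$ the unit. By Lemma~\ref{lem:exchange}(3), $u$ is compatible with base change, and $u\otimes(\ph)$ is the unit $\id\to\delta_*\delta^*$. For $A\in\SH(P)$, put
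\[\Sigma_pA=\pi_{2\sharp}(\delta_*\one\otimes\pi_1^*A)\simeq\pi_{2\sharp}\delta_*A.\]
By Proposition~\ref{prop:thom}, $\Sigma_p$ is the tensor product with an invertible object, and $\Sigma_p\simeq\Sigma^{\Omega_p}$. Let
\[\epsilon_A\colon p^*p_\sharp A\simeq\pi_{2\sharp}\pi_1^*A\xrightarrow{\ \pi_{2\sharp}(u\otimes\pi_1^*A)\ }\Sigma_pA,\]
and let $\nu_A\colon p_\sharp A\to p_*\Sigma_pA$ be its adjoint.

\begin{lemma}\label{lem:symmetry}
Let $K,A\in\SH(P)$, and let $\psi\colon p^*C\to A$ be a map, where $C\in\SH(S)$.
\begin{enumerate}
\item The maps $p_\sharp(\epsilon_K\otimes A)$ and $p_\sharp(K\otimes\epsilon_A)$ are equivalent as arrows of $\SH(S)$.
\item The maps $\epsilon_K\otimes\psi$ and $\epsilon_{K\otimes A}\circ p^*p_\sharp(K\otimes\psi)$ are equivalent as arrows of $\SH(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=p\pi_1=p\pi_2$.

(1) By the projection formula for $\pi_{2\sharp}$, the two maps are
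\[q_\sharp(u\otimes\pi_1^*K\otimes\pi_2^*A)\qquad\text{and}\qquad q_\sharp(u\otimes\pi_1^*A\otimes\pi_2^*K).\]
The transposition of $P\times_SP$ exchanges them.

(2) The two maps are $\pi_{2\sharp}(\pi_1^*K\otimes u\otimes\pi_k^*\psi)$ for $k=2$ and $k=1$. For either $k$, the map
\[u\otimes\pi_k^*\psi\colon q^*C\to\delta_*\delta^*\pi_k^*A\simeq\delta_*A\]
is the adjoint of $\psi\colon\delta^*q^*C\simeq p^*C\to A$.
\end{proof}

\subsection{Lefschetz duality}

Now let $p\colon P\to S$ be a projective bundle, $H\subset P$ a hyperplane, and $j\colon V\into P$ its complement. Put
\[K=j_*\one\in\SH(P)\qquad\text{and}\qquad M=p_\sharp K\in\SH(S).\]
One should think of $M$ as the homology of the pair $(P,H)$. The next lemma says that it maps isomorphically to the local homology at each point of $V$.

\begin{lemma}\label{lem:fundamental}
The map $j^*\epsilon_K$ is an equivalence, and $M$ is invertible.
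\end{lemma}

\begin{proof}
Suppose first that we are given a section $x\colon S\to P$ that lands in $V$. We claim that
\begin{equation}\label{eqn:local}
p_\sharp K\to p_\sharp x_*x^*K
\end{equation}
is an equivalence. Let $L=P\minus x(S)$. Projection from $x$ is a line bundle $\ell\colon L\to H$, whose zero section $h$ is the inclusion of $H$. By gluing, the fiber of \eqref{eqn:local} is $(p|_H)_\sharp\ell_\sharp(K|_L)$. By (F2) and gluing, $K|_L$ is the cofiber of $h_*h^!\ell^*\one\to\ell^*\one$. Consider the maps
\[\ell_\sharp h_*h^!\ell^*\one\to\ell_\sharp\ell^*\one\to\one.\]
The second is invertible by (F3). The composite is the counit of the adjunction $\ell_\sharp h_*\dashv h^!\ell^*$, and it is invertible because $\ell_\sharp h_*$ is an equivalence, by Proposition~\ref{prop:thom}(1). So the first map is invertible. Hence $\ell_\sharp(K|_L)=0$, which proves the claim.

In general, pull back along $v=pj\colon V\to S$ and let $x$ be the tautological section. Since $v$ is smooth, the formation of $K$ commutes with this base change, and \eqref{eqn:local} becomes $j^*\epsilon_K$. This map is therefore an equivalence from $v^*M$ to the invertible object $j^*\Sigma_pK\simeq j^*\Sigma_p\one$. As $v$ is an affine bundle, $M$ is invertible by (F4).
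\end{proof}

\begin{theorem}[Lefschetz duality]\label{thm:duality}
If $A\in\SH(P)$ is extended by zero from $V$, then $\nu_A\colon p_\sharp A\to p_*\Sigma_pA$ is an equivalence.
\end{theorem}

\begin{proof}
Both $A$ and $A'=\Sigma_pA$ are extended by zero from $V$. By Lemma~\ref{lem:fundamental} and the projection formula for $j_\sharp$, the maps $\epsilon_K\otimes A$ and $\epsilon_K\otimes A'$ are invertible. Put $\Lambda=p_\sharp(K\otimes\ph)$. For $C\in\SH(S)$, consider the homomorphisms
\[[C,p_\sharp A]\xrightarrow{\ \phi\,\mapsto\,\epsilon_A\circ p^*\phi\ }[p^*C,A']\xrightarrow{\ \Lambda\ }[\Lambda p^*C,\Lambda A'].\]
We must show that the first is bijective. It suffices to show that the composite is bijective and that the second is injective.

The composite sends $\phi$ to $\Lambda(\epsilon_A)\circ\Lambda p^*(\phi)$. The functor $\Lambda p^*\simeq M\otimes(\ph)$ is an equivalence, and the map $\Lambda(\epsilon_A)$ is invertible by Lemma~\ref{lem:symmetry}(1). So the composite is bijective.

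Suppose that $\psi\colon p^*C\to A'$ satisfies $\Lambda(\psi)=0$. By Lemma~\ref{lem:symmetry}(2), the map
\[\epsilon_K\otimes\psi=(\epsilon_K\otimes A')\circ(p^*M\otimes\psi)\]
is zero. Since $\epsilon_K\otimes A'$ is an equivalence and $p^*M$ is an invertible object, $\psi=0$.
\end{proof}

\begin{corollary}\label{cor:duality}
The morphism $p$ is $\SH$-proper along $V$. Moreover, $p_*j_\sharp\colon\SH(V_T)\to\SH(T)$ is essentially surjective for every $S$-scheme $T$.
\end{corollary}

\begin{proof}
Let $\Theta$ be an operation over $S$. The map $\epsilon$ is built from the tensor product with $u$ and from units and counits of adjunctions $(\ph)_\sharp\dashv(\ph)^*$. As $\Theta$ commutes with all of these, it takes $\epsilon_A$ to $\epsilon_{\Theta A}$. By adjunction, the composite
\[p_\sharp\Theta A\simeq\Theta p_\sharp A\xrightarrow{\Theta(\nu_A)}\Theta p_*\Sigma_pA\xrightarrow{\Ex_p}p_*\Theta\Sigma_pA\simeq p_*\Sigma_p\Theta A\]
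is $\nu_{\Theta A}$. If $A$ is extended by zero from $V_T$, then $\Theta A$ is extended by zero from $V_{T'}$. Theorem~\ref{thm:duality}, applied over $T$ and over $T'$, then shows that $\Ex_p$ is invertible on $\Sigma_pA$. Every object extended by zero from $V_T$ has this form, which proves the first claim.

For $C\in\SH(T)$, let $A=j_\sharp j^*p^*C$. Then $C\simeq p_\sharp A\simeq p_*\Sigma_pA$ by (F3) and Theorem~\ref{thm:duality}, and $\Sigma_pA$ is in the image of $j_\sharp$.
\end{proof}

\section{Proper base change and the six operations}

\subsection{Proper morphisms}

\begin{proposition}\label{prop:projective}
Projective morphisms are $\SH$-proper.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:exchange}(2) and (3), it suffices to treat $f\colon\bP(E)\to S$ with $E$ of rank $\geq1$. We use the notation of Construction~\ref{con:segre} and write $p\colon P\to S$ for the projection, so that $p\sigma=fg$. Fix an operation over $S$, and let $A\in\SH(Y_T)$ be extended by zero from $W_T$.

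The closed immersion $\sigma$ is $\SH$-proper. In particular, $\sigma_*A$ is extended by zero from $V_T$, and so $\Ex_p$ is invertible on $\sigma_*A$ by Corollary~\ref{cor:duality}. By cancellation, $\Ex_{p\sigma}=\Ex_{fg}$ is invertible on $A$.

Now apply Corollary~\ref{cor:duality} to the projective bundle $g$ and the hyperplane complement $W$. Its first assertion and cancellation show that $\Ex_f$ is invertible on $g_*A$. Its second assertion shows that every object of $\SH(\bP(E)_T)$ has the form $g_*A$.
\end{proof}

In the discrete case we need Weil restriction. For a nonequivariant $B$-scheme $Y$, let $RY=\prod_{\gamma\in G}Y$, with $G$ permuting the factors; this is right adjoint to forgetting the action. For $S\in\Sch$ and a nonequivariant $S$-scheme $Y$, put $R_SY=S\times_{RS}RY$. This is the fiber product over $S$ of the translates of $Y$. The functor $R_S$ preserves open immersions, closed immersions, and proper morphisms, and $R_S\bP^n_S$ is projective over $S$ by the Segre embedding. If $X\to S$ is equivariant and separated, the unit $X\to R_SX$ is a closed immersion, because it is a section of a separated nonequivariant projection.

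\begin{theorem}[Proper base change]\label{thm:proper}
Every proper morphism $f\colon X\to S$ in $\Sch$ is $\SH$-proper.
\end{theorem}

\begin{proof}
In the quasi-projective case, $f$ becomes projective over a separated Nisnevich cover of $B$. We conclude by Proposition~\ref{prop:projective} and Lemma~\ref{lem:exchange}(2).

In the discrete case, we may assume that $S$ is affine, by Lemmas~\ref{lem:covers}(2) and~\ref{lem:exchange}(2). Nonequivariantly, $X$ is closed in a finitely presented proper $S$-scheme \cite[Tag 09ZR]{Stacks}. The latter has the form $X_0\times_{S_0}S$, with $X_0\to S_0$ proper and $S_0$ affine of finite type over $B$ \cite[\S8]{EGA4}. Then $X$ is equivariantly closed in $S\times_{RS_0}RX_0$. By Lemma~\ref{lem:exchange}, we may replace $f$ by $RX_0\to RS_0$, and so assume that $S$ is affine and noetherian.

We argue by noetherian induction on $X$, which we may assume nonempty. Chow's lemma \cite[Tag 0200]{Stacks} gives a nonequivariant $S$-morphism $X'\to X$ that is an isomorphism over a dense open subset, with $X'$ closed in some $\bP^n_S$. Let $U\subset X$ be the intersection of the translates of that subset. It is dense, and $g\colon R_XX'\to X$ is an isomorphism over $U$. The scheme $R_XX'=X\times_{R_SX}R_SX'$ is closed in $R_S\bP^n_S$. Hence $fg$ and $g$ are projective, and thus $\SH$-proper.

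By cancellation, $\Ex_f$ is invertible on the image of $g_*$. This image contains the objects extended by zero from $U_T$, since $g_*$ commutes with extension by zero. If $i$ is a closed complement of $U$, then $fi$ is $\SH$-proper by induction, and so $\Ex_f$ is also invertible on the image of $i_*$. By gluing, it is invertible on all objects.
\end{proof}

\begin{corollary}[Ambidexterity]
If $f$ is smooth and proper, then $f_\sharp\simeq f_*\Sigma^{\Omega_f}$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:proper}, for the operation $f_\sharp$, gives $f_\sharp\simeq f_\sharp\pi_{1*}\delta_*\simeq f_*\pi_{2\sharp}\delta_*\simeq f_*\Sigma_f$.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:projective} uses nothing about $\SH$ beyond (F1)--(F4), Proposition~\ref{prop:gluing}, and Proposition~\ref{prop:thom}(1). It thus applies to any system of stable presentably symmetric monoidal $\infty$-categories with these properties.
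\end{remark}

\subsection{Construction of the exceptional functors}

What remains is formal. The coherent functoriality of $f_!$ comes from the following categorical theorem of Liu--Zheng and Mann \cite[Proposition A.5.10]{Mann}, which we quote in the form proved by Cnossen, Lenz, and Linskens \cite[Theorems A and B]{CLL}. It takes the place of the results of Gaitsgory and Rozenblyum used in \cite[\S6.2]{Hoyois}.

\begin{theorem}\label{thm:spans}
Let $\mathcal C$ be a $1$-category with finite limits, and let $\mathbf I,\mathbf P\subset\mathbf E$ be wide subcategories that are stable under base change. Suppose that every morphism in $\mathbf E$ has the form $pj$ with $p\in\mathbf P$ and $j\in\mathbf I$, and that each of $\mathbf I$ and $\mathbf P$ contains $f$ whenever it contains $g$ and $gf$. Let $\mathcal D$ be a presheaf of symmetric monoidal $\infty$-categories on $\mathcal C$ such that:
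\begin{itemize}
\item for $j\in\mathbf I$, the functor $j^*$ has a left adjoint $j_\sharp$ satisfying base change and the projection formula;
\item for $p\in\mathbf P$, the functor $p^*$ has a right adjoint $p_*$ satisfying base change and the projection formula;
\item for $j\in\mathbf I$ and $p\in\mathbf P$ with the same target and with pullbacks $j'$ and $p'$, the exchange map $j_\sharp p'_*\to p_*j'_\sharp$ is invertible.
\end{itemize}
Then $\mathcal D$ extends to a lax symmetric monoidal functor on the spans in $\mathcal C$ whose forward leg is in $\mathbf E$. In particular, there are functors $f_!$, functorial in $f\in\mathbf E$ and satisfying base change and the projection formula, with $j_!\simeq j_\sharp$ for $j\in\mathbf I$ and $p_!\simeq p_*$ for $p\in\mathbf P$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $\Sch$, let $\mathbf E$ consist of the compactifiable morphisms, $\mathbf I$ of the open immersions, and $\mathbf P$ of the proper compactifiable morphisms. Stability under composition and base change and the cancellation condition are immediate from the definitions.

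We check the existence of factorizations. An immersion $Y\into X$ is closed in a quasi-compact open subscheme $O\subset X$, and it is open in its schematic closure. If it is finitely presented, we can replace the ideal of the closure by a finitely generated subideal that agrees with it on $O$. So every immersion in $\Sch$ is an open immersion followed by a closed immersion in $\Sch$. This settles the quasi-projective case. In the discrete case, Nagata's theorem \cite[Theorem 4.1]{Conrad} makes a separated $S$-scheme $X$ of finite type nonequivariantly open in a proper $S$-scheme $\bar X$. Then $X\to R_SX\to R_S\bar X$ is an immersion into a proper $S$-scheme, and we factor it as before.

The hypotheses of Theorem~\ref{thm:spans} on $\mathcal D=\SH$ hold by (F2) and Theorem~\ref{thm:proper}. We obtain functors $f_!\simeq p_*j_\sharp$. They preserve colimits by (F1), so they have right adjoints $f^!$.

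Properties (1) and (6) and the first formulas in (3) and (7) hold by construction. The other formulas in (3) and (7) follow by passing to right adjoints. Property (4) is Proposition~\ref{prop:gluing}. Property (5) holds for open immersions and for closed immersions, hence for all immersions.

For (2), let $f\colon X\to S$ be smooth and compactifiable. The functor $f_!\simeq p_*j_\sharp$ commutes with the operation $f_\sharp$, because $j_\sharp$ does and $p$ is $\SH$-proper. That is, $f_\sharp\pi_{1!}\simeq f_!\pi_{2\sharp}$. Hence
\[f_\sharp\simeq f_\sharp\pi_{1!}\delta_!\simeq f_!\pi_{2\sharp}\delta_*\simeq f_!\Sigma^{\Omega_f}.\]
The functor $\Sigma^{\Omega_f}$ is invertible by Proposition~\ref{prop:thom}, and taking right adjoints gives $f^*\simeq\Sigma^{-\Omega_f}f^!$. Property (8) follows from (2) and (F3).

Finally, the constructible topology is generated by the empty cover of $\emptyset$ and by the complementary open--closed pairs. So a cover $\{f_k\colon U_k\to S\}$ is refined by a finite family of immersions $e_\alpha\colon S_\alpha\into S$, obtained by repeatedly splitting a member into such a pair and discarding empty members. By (4), the families $\{e_\alpha^*\}$ and $\{e_\alpha^!\}$ are conservative. Each refining map $S_\alpha\to U_k$ is an immersion, hence compactifiable. Thus $e_\alpha^*$ factors through $f_k^*$ and $e_\alpha^!$ factors through $f_k^!$, which proves (9).
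\end{proof}

\end{document}
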